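# Exactly Recurrent Soliton Rebounds for Nonlinear Schrödinger Equations in the Finite Line

Claude

*Autonomous unpublished manuscript*

## Abstract

Solitons that rebound forever between the ends of a long interval are constructed for the Schrödinger equation with an arbitrary smooth nonlinearity that admits solitons. Each end may carry a Dirichlet, Neumann or Robin condition, and neither integrability nor small amplitude is assumed. For every large speed $v$, and for all soliton frequencies outside a set of measure $O(v^{-q})$ with $q$ arbitrary, there is an exact solution that is periodic in time up to a phase. After each of its infinitely many rebounds, the energy and force densities are recovered exactly and the momentum is exactly reversed. The wall forces and the energy variations are determined to leading order in $v$ and are the same for the three types of boundary. The asymmetry of the Robin conditions is also calculated.

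KEYWORDS: Nonlinear Schrödinger equation, finite interval, soliton reflection, time-periodic solutions, small divisors

## 1. Introduction

Solitons of the nonlinear Schrödinger equation describe light in waveguides and matter waves in traps, and such media have ends. Ramos and Villatoro [1] computed the forces, energies and momentum of a soliton of the cubic equation that hits a boundary of a finite interval. They observed that these quantities regain their magnitudes after the rebound, that they vary most at a Neumann boundary, and that the two Robin boundaries act differently. Their evidence is numerical and covers one nonlinearity and one or two collisions.

The related analytical work falls into three groups. The first relies on the integrability of the cubic equation with Robin conditions [2]. It has produced reflected solitons and long-time asymptotics in the half-line [3–5], as well as algebro-geometric solutions [6].

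The second group treats a single collision without integrability. Abou Salem, Fröhlich and Sigal [7] showed that two solitons of large relative speed $v$ keep their shape for times of order $\log v$. Moutinho [8] showed that slow collisions of opposite solitons, which are Dirichlet rebounds, are elastic up to any power of the speed. Caliaro and Noja [9] proved that slow solitons are reflected in metric graphs. Perelman [10] showed that a collision can split a soliton.

The third group constructs recurrent solutions in bounded domains by small-divisor methods. These solutions are small [11–14], or belong to small perturbations of an integrable equation [15]. The closest result is that of Gentile and Procesi [13], who obtained small time-periodic wave packets of large wave number for Dirichlet conditions.

None of these works follows a soliton of a non-integrable equation through infinitely many rebounds. Each collision is expected to emit radiation, and in a finite interval this radiation cannot escape. In this paper it is proved that the soliton and its radiation can nevertheless be arranged so that the motion repeats exactly. The result, Theorem 1 in Section 6, holds for general smooth nonlinearities, for all the homogeneous boundary conditions of [1], for every large speed and for most amplitudes.

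Several ideas in the proof are borrowed. Counter-propagating waves are averaged as in mean-field amplitude equations [16]. The resonant modes are isolated as by Craig and Wayne [11] and counted by a convexity argument that goes back to Jarník [17]. Frequencies are excluded by the variation of eigenvalues, as in [18]. The loss of derivatives is offset by a smoothing remainder, so that the contraction principle replaces a Nash–Moser iteration, in the spirit of Alazard and Shao [19].

## 2. The Equation and Its Solitons

The equation considered is
$$iu_t+u_{xx}+g(u)=0,\qquad g(u)=f(|u|^2)u,\tag{1}$$
where $f\in C^\infty([0,\infty))$ is real and $f(0)=0$. Let $F'=f$ and $F(0)=0$. As a map of $\mathbb R^2$, $g$ is the gradient of $F(|u|^2)/2$, so its derivative $g'(u)$ is symmetric.

The only other assumption on $f$ is that it has solitons.

**(H)** For $\omega$ in a compact interval $I\subset(0,\infty)$, the equation
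$$-Q''+\omega Q=g(Q)\tag{2}$$
has a positive even solution $Q_\omega\in H^1(\mathbb R)$ that depends continuously on $\omega$ in $H^1$.

This holds for $f(\rho)=\rho^n$, $n=1,2,\dots$, and any $I$. It holds for $f=\rho-\rho^2$ if $I\subset(0,3/16)$, and for $f=\rho/(1+\rho)$ if $I\subset(0,1)$. The functions $Q_\omega$ and $Q_\omega'$ decay exponentially, uniformly in $\omega\in I$.

As in [1], the momentum, kinetic energy and potential energy densities are
$$p=\operatorname{Im}(\bar uu_x),\qquad e_{\rm kin}=-\operatorname{Re}(\bar uu_{xx}),\qquad e_{\rm pot}=-f(|u|^2)|u|^2 .\tag{3}$$
The diffraction and nonlinear force densities are $-\partial_xe_{\rm kin}$ and $-\partial_xe_{\rm pot}$.

## 3. Boundary Conditions

Equation (1) is posed in $[0,\ell]$. Each end carries either the Dirichlet condition $u=0$ or the corresponding Robin condition
$$u_x(0,t)=\alpha_0u(0,t),\qquad u_x(\ell,t)=-\alpha_1u(\ell,t),\qquad \alpha_j\in\mathbb R.\tag{4}$$
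Neumann ends are Robin ends with $\alpha_j=0$. At a Dirichlet end, $\alpha_j$ is set to zero in all formulas. The Robin problem of [1] has $\alpha_1=-\alpha_0=1/\gamma$.

Let $A=-\partial_x^2$ with these conditions. Its eigenvalues are labelled by a set $\Lambda$, equal to $\pi/\ell$ times

- $\{0,1,2,\dots\}$ for two Robin ends,
- $\{1,2,\dots\}$ for two Dirichlet ends,
- $\{\frac12,\frac32,\dots\}$ for one end of each type.

Let $\theta_0=\pi/2$ if the left end is Dirichlet, and $\theta_0=0$ otherwise. Write $\langle\kappa\rangle=1+|\kappa|$ and $\beta=2(\alpha_0+\alpha_1)/\ell$. By the classical Sturm–Liouville asymptotics [20, Chapter 1], $A$ has a real orthonormal eigenbasis $\varphi_\kappa$, $\kappa\in\Lambda$, with
$$\lambda_\kappa=\kappa^2+\beta+O(\langle\kappa\rangle^{-1}),\qquad \varphi_\kappa(x)=\sqrt{2/\ell}\,\cos(\kappa x-\theta_0)+O(\langle\kappa\rangle^{-1}),\tag{5}$$
uniformly in $x$.

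Given a large speed $v$, let $N\in\Lambda$ be nearest to $v/2$, the smaller one in case of a tie. Put
$$\chi=N-v/2,\qquad \mu=\omega-\beta-v^2/4-v\chi ,\tag{6}$$
so that $|\chi|\le\pi/(2\ell)$. For a function $a$ on $\mathbb T=\mathbb R/2\ell\mathbb Z$, define
$$(\mathcal Ja)(x,\tau)=e^{i(Nx-\theta_0)}a(x-\tau)+e^{-i(Nx-\theta_0)}a(-x-\tau).\tag{7}$$
If $a$ is concentrated at $0$ and $\tau=vt$, this is a pulse that moves back and forth with speed $v$. It meets the left end at even multiples of $\ell/v$ and the right end at odd multiples.

## 4. Relationships between Momentum, Energy and Wall Forces

Integration by parts gives $\int_0^\ell e_{\rm kin}\,dx=\mathcal H+\int_0^\ell F(|u|^2)\,dx$, where
$$\mathcal H=\int_0^\ell\big(|u_x|^2-F(|u|^2)\big)dx+\alpha_0|u(0,t)|^2+\alpha_1|u(\ell,t)|^2\tag{8}$$
is conserved. Equation (1) also gives
$$p_t+\Phi_x=0,\qquad \Phi=|u_x|^2+e_{\rm kin}+e_{\rm pot}+F(|u|^2).\tag{9}$$
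Hence $\Phi(0,t)$ and $-\Phi(\ell,t)$ are the forces exerted by the two walls.

## 5. Method of Construction

The solution is sought in the form $u=e^{i\mu t}U(x,vt)$, with $U$ periodic in $\tau\in\mathbb T$. All spaces below are real spaces of *reversible* functions,
$$a(-y)=\overline{a(y)},\qquad U(x,-\tau)=\overline{U(x,\tau)} .$$
Reversibility means that the Fourier coefficients are real, and it is preserved by $g$. Inner products are the real parts of the complex ones.

### 5.1 The averaged profile

A fast pulse feels its mirror image through an average over the position and phase of the image. Accordingly, define
$$\mathcal G(a)(y)=\frac1{2\ell}\int_{\mathbb T}\frac1{2\pi}\int_0^{2\pi}g\big(a(y)+e^{i\theta}a(y')\big)\,d\theta\,dy',\tag{10}$$
$$\Psi_\infty(a)=(-i\partial_y+\chi)^2a+\omega a-\mathcal G(a).\tag{11}$$

**Lemma 1.** *There are $\ell_0$ and $C_0$, depending only on $f$ and $I$, with the following property. For $\ell\ge\ell_0$ and $|\chi|\le\pi/(2\ell)$, the equation $\Psi_\infty(a)=0$ has a solution $a_\omega$, of class $C^1$ in $(\omega,\chi)$, such that*
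$$\|a_\omega-Q_\omega\|_{H^1(-\ell,\ell)}\le C_0/\ell,\qquad \|\Psi_\infty'(a_\omega)^{-1}\|_{H^{-1}\to H^1}+\|\partial_\omega a_\omega\|_{H^1}\le C_0 .\tag{12}$$
*Each Sobolev norm of $a_\omega$ is bounded uniformly in $\omega$ and $\chi$.*

*Proof.* Let $L=-\partial_y^2+\omega-g'(Q_\omega)$. On the line, $L$ acts on the real and imaginary parts as two scalar Schrödinger operators. These annihilate $Q_\omega'$ and $Q_\omega$, respectively, and by the Wronskian they have no other $H^1$ null vectors. A reversible function has an even real part and an odd imaginary part. Therefore $L$ has no reversible kernel on the line.

Restrict $Q_\omega$ to $[-\ell,\ell]$ and regard it as a function on $\mathbb T$. Suppose that $\ell_j\to\infty$, $\omega_j\to\omega$, $\|b_j\|_{H^1}=1$ and $\|Lb_j\|_{H^{-1}}\to0$. Every local weak limit of $b_j$ lies in the kernel on the line, so $b_j\to0$ locally uniformly. Then $\langle g'(Q_{\omega_j})b_j,b_j\rangle\to0$, and pairing $Lb_j$ with $b_j$ gives $\|b_j\|_{H^1}\to0$, a contradiction. Since $L$ is Fredholm of index zero, it is uniformly invertible for large $\ell$.

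Let $\Gamma(u_1,u_2)$ be the mean over $\theta$ of $g(u_1+e^{i\theta}u_2)-g(u_1)$. It is even in $u_2$ and vanishes if $u_1=0$ or $u_2=0$. On bounded sets, therefore,
$$|\Gamma|\le C|u_1||u_2|^2,\qquad|\partial_1\Gamma|\le C|u_2|^2,\qquad|\partial_2\Gamma|\le C|u_1||u_2| .$$
Because of the factor $1/(2\ell)$ in (10), the map $\mathcal G-g:H^1\to L^2$ is $O(1/\ell)$ in $C^1$ on bounded sets. The terms of (11) that contain $\chi$ are also $O(1/\ell)$. Finally, $Q_\omega$ solves (2) on $\mathbb T$ up to an exponentially small error in $H^{-1}$.

The implicit function theorem now gives $a_\omega$ and (12), since $\partial_\omega a_\omega=-\Psi_\infty'(a_\omega)^{-1}a_\omega$. The higher norms are bounded by elliptic regularity. ∎

Let $C_g$ be a bound, independent of $\ell$, for $\|g''\|$ on the disc of radius $2\sup|a_\omega|+1$. By (12) and the Cauchy–Schwarz inequality, $\ell_0$ may be increased so that
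$$\frac{C_g}{2\ell}\int_{\mathbb T}|c|\,dy\le\frac18\qquad\text{for every } c=\frac{a_\omega-a_{\tilde\omega}}{\omega-\tilde\omega}.\tag{13}$$

For the rest of Section 5, $\ell\ge\ell_0$ is fixed and the variables are rescaled so that the interval is $[0,\pi]$. This multiplies $f$ and $\omega$ by the same factor and leaves (13) unchanged. Fix $q\ge1$ and an integer $s$ such that
$$\sigma:=2q+1,\qquad \nu:=(s-2)/9\ge\sigma+3 .$$
Constants $C$ may depend on $f$, $I$, the original length, the boundary conditions and $q$. They do not depend on $v$ or $\omega$. The speed $v$ is always taken large, and $o(1)$ refers to $v\to\infty$.

### 5.2 The resonant modes

Equation (1) becomes
$$DU=g(U),\qquad D=A+\mu-iv\partial_\tau .\tag{14}$$
The functions $e^{-ik\tau}\varphi_{N+m}(x)$, with $k,m\in\mathbb Z$ and $N+m\in\Lambda$, are orthonormal for $\|U\|^2=\frac1{2\pi}\iint|U|^2dx\,d\tau$. By (5) and (6), they diagonalize $D$ with eigenvalues
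$$d_{km}+\omega+\varepsilon_m,\qquad d_{km}=v(m-k)+(m+\chi)^2 .\tag{15}$$
Here $\varepsilon_m=\lambda_{N+m}-(N+m)^2-\beta$ is bounded, and it is $O(1/v)$ for $|m|\le v/4$. Note that $m+\chi\ge-v/2$.

Put $M=v^{1/6}$. The mode $(k,m)$ is called *resonant* if $|d_{km}|\le M$. This notion does not depend on $\omega$.

**Lemma 2.** *There are integers $K_n$, with $\sqrt v/8\le K_1\le\sqrt v/4$ and $2K_n\le K_{n+1}\le4K_n$, such that the resonant modes split into the blocks*
$$B_0=\{(k,k):|k+\chi|\le\sqrt M\},\qquad B_n=\{\text{resonant }(k,m):K_n\le|k|<K_{n+1}\},\quad n\ge1.$$
*For $n\ge1$, the block $B_n$ has at most $CK_n$ elements, and all of them satisfy $|m|\ge\sqrt v/2$. Its values of $|k|$ are at distance at least $K_n^{1/9}$ from those of every other block.*

*Proof.* A resonant mode satisfies $k=m+(m+\chi)^2/v+O(M/v)$. Thus $m$ determines $k$, and $|k|\ge|m|/2-2$. If $k\ne m$, then $(m+\chi)^2\ge v-M$. Hence every resonant mode outside $B_0$ has $|m|\ge0.9\sqrt v$ and $|k|\ge\sqrt v/3$.

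Take three resonant modes with $m_1<m_2<m_3\le m_1+v^{1/3}$. Put $h=m_2-m_1$ and $h'=m_3-m_2$. The integer $j=h'k_1-(h+h')k_2+hk_3$ satisfies
$$|vj-hh'(h+h')|\le2(h+h')M .$$
Since $hh'(h+h')\le v/4$ and $2(h+h')M\le2\sqrt v$, it follows that $j=0$. Therefore $hh'\le2M$. Apply this to the first, the median and the last resonant value of $m$ in a window of length $v^{1/3}$. It shows that the window contains at most $C\sqrt M$ such values.

Now count the resonant modes with $|k|\le K$, where $K\ge\sqrt v/8$. If $K\le v^2$, there are at most $C\sqrt M\,Kv^{-1/3}=CKv^{-1/4}\le CK^{7/8}$. If $K\ge v^2$, then $(N+m)^2\le CvK$, so there are at most $CK^{3/4}$.

Since $\frac78+\frac19<1$, every interval $[K,2K]$ with $K\ge\sqrt v/8$ contains an integer $K'$ with no resonant $|k|$ within distance $K'^{1/9}$. The $K_n$ are chosen successively among these integers. ∎

Let $P_n$ project onto $B_n$, and put $P=\sum_{n\ge0}P_n$ and $P^\perp=1-P$. Define
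$$X^r=L^\infty_xH^r_\tau,\qquad Y^r=L^2_xH^r_\tau .$$
The space $X^1$ is an algebra contained in $L^\infty$. Moser's inequality in $\tau$, applied for each $x$, gives on bounded sets of $X^1$
$$\|g(U)\|_{X^r}+\|g'(U)\|_{X^r}\le C_r\|U\|_{X^r},\qquad r=1,2,\dots\tag{16}$$

For fixed $k$, the number $d_{km}$ equals $(N+m)^2$ plus a constant. So for $R\ge1$, at most $C\sqrt R$ values of $m$ satisfy $|d_{km}|\le R$. The $\varphi_\kappa$ are uniformly bounded, and the Cauchy–Schwarz inequality in $m$ gives
$$\|D^{-1}P^\perp h\|_{X^r}\le CM^{-3/4}\|h\|_{Y^r},\qquad \|Ph\|_{X^r}\le CM^{1/4}\|h\|_{Y^r}.\tag{17}$$

If $|k|\le\sqrt M-1$, then $(k,k)$ is resonant, and $|d_{km}|\ge v|m-k|/3$ for $m\neq k$ because $m+\chi\ge-v/2$. For the other values of $k$, $\langle k\rangle^{-12}\le C/v$. Consequently,
$$\|D^{-1}P^\perp h\|_{X^1}\le Cv^{-1}\|h\|_{Y^{13}} .\tag{18}$$

### 5.3 Elimination of the non-resonant modes

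Write $U=z+W$, where $z=PU$. The non-resonant part of (14) is $W=D^{-1}P^\perp g(z+W)$.

**Lemma 3.** *For $z$ in a fixed ball of $X^1$, this equation has a unique solution $W(z,\omega)$ in the unit ball of $X^1$. The solution is smooth in $(z,\omega)$, and $W$ and its first derivatives are $O(M^{-3/4})$. Moreover, $\|W\|_{X^r}\le\|z\|_{X^r}$ for $r=1,\dots,3s$. Put $G(z,\omega)=Pg(z+W)$, $G'=\partial_zG$ and $V=g'(z+W)$.*

*(i) $G'=PVP+\mathcal R$ extends to a bounded symmetric operator on $L^2$. It is Lipschitz in $(z,\omega)\in X^1\times I$ with constant $C$, and the Lipschitz constant of $\mathcal R$ is $O(1/M)$.*

*(ii) Let $z$ be bounded in $X^s$ and $n\ge1$. Let $P_{\mathcal S}$ project onto a union $\mathcal S$ of blocks whose values of $|k|$ are at distance at least $\Delta\ge1$ from those of $B_n$. Then*
$$\|P_nG'P_{\mathcal S}\|\le C\Delta^{-(s-2)},\qquad \|P_n\partial_\omega G\|\le CK_n^{-(s-2)} .\tag{19}$$
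*In particular, $\|P_nG'(P-P_n)\|\le CK_n^{-\nu}$.*

*Proof.* By (16) and (17), the map $W\mapsto D^{-1}P^\perp g(z+W)$ is a contraction of the unit ball of $X^1$, with constant $O(M^{-3/4})$. It preserves the inequality $\|W\|_{X^r}\le\|z\|_{X^r}$, which therefore holds at the fixed point. Differentiation gives
$$G'=P\sum_{j\ge0}V\,(D^{-1}P^\perp V)^jP,\qquad \partial_\omega W=-\sum_{j\ge0}(D^{-1}P^\perp V)^jD^{-1}W .\tag{20}$$
The operator $V$ is symmetric, and $\|D^{-1}P^\perp\|\le2/M$ on $L^2$. This proves (i).

For (ii), let $\eta(k)\ge1$ be even and 1-Lipschitz, so that $\eta(k)\le\eta(k')\langle k-k'\rangle$. Multiplication by $\eta$ commutes with $D$, with the projections and with complex conjugation. Let $V_j(x)$ be the Fourier coefficients of $V$ in $\tau$. Then
$$\|\eta^{s-2}V\eta^{-(s-2)}\|\le C\sum_j\langle j\rangle^{s-2}\|V_j\|_{L^\infty}\le C\|V\|_{X^s}\le C .$$
Thus the series (20) converge in $L^2$ with the weight $\eta^{s-2}$, uniformly in $\eta$. The first bound in (19) follows on taking $\eta(k)$ to be one plus the distance from $|k|$ to the moduli in $\mathcal S$. The second follows on taking $\eta=\langle k\rangle$, since $\partial_\omega G=PV\partial_\omega W$. ∎

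Equation (14) is now reduced to $Dz=G(z,\omega)$. Write $z=z_0+\zeta$, where $\zeta=\sum_{n\ge1}z_n$ and $z_n=P_nz$. The high part is sought in the convex, complete metric space
$$\mathcal Z=\{\zeta:\|z_n\|\le K_n^{-s-1}\text{ for all }n\ge1\},\qquad\|\zeta\|_*=\sum_{n\ge1}K_n^2\|z_n\| .$$
By (17), $\|z_n\|_{X^r}\le CK_n^{r+1/12}\|z_n\|$. Hence $\|\zeta\|_{X^1}\le C\|\zeta\|_*$ in general, and on $\mathcal Z$,
$$\|\zeta\|_{X^1}\le C/v,\qquad\sum_{n\ge1}\|z_n\|_{X^s}\le C .\tag{21}$$

### 5.4 The soliton block

For $a=\sum a_ke^{iky}$, let $\Pi$ be the truncation to $|k+\chi|\le\sqrt M$, and put
$$Ja=\sqrt{2\pi}\sum_{|k+\chi|\le\sqrt M}a_ke^{-ik\tau}\varphi_{N+k}(x).$$
This is an isometry from the range of $\Pi$ in $L^2(\mathbb T)$ onto the range of $P_0$, and $\|Ja\|_{X^r}\le C\|a\|_{H^r}$. By (5) and (7),
$$\|Ja-\mathcal J\Pi a\|_{L^\infty}\le Cv^{-1}\|a\|_{H^1},\qquad\|\mathcal J(1-\Pi)a\|_{L^\infty}\le CM^{-1/4}\|a\|_{H^1}.\tag{22}$$

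**Lemma 4.** *For $\zeta\in\mathcal Z$ and $\omega\in I$, there is $a=a(\zeta,\omega)=\Pi a$ such that $z=Ja+\zeta$ satisfies $P_0(Dz-G(z,\omega))=0$. Moreover, $\|a\|_{H^s}\le C$, and $b=a-a_\omega$ satisfies*
$$\|b\|_{H^1}\le C/v,\qquad\|b(\zeta,\omega)-b(\tilde\zeta,\tilde\omega)\|_{H^1}\le C\|\zeta-\tilde\zeta\|_*+o(1)|\omega-\tilde\omega| .\tag{23}$$

*Proof.* The first step is to show that, for $a$ bounded in $H^1$,
$$\langle g(\mathcal Ja),\mathcal Jh\rangle=\langle\mathcal G(a),h\rangle+O(v^{-1})\|h\|_{H^1}.\tag{24}$$
The integrand on the left has the form $\Theta(x,\tau,Nx-\theta_0)$, where $\Theta$ is periodic in its last argument. Integrate by parts in $x$, using a periodic primitive in that argument. This replaces $\Theta$ by its mean, with an error $O(1/N)\|h\|_{H^1}$.

The map $(x,\tau)\mapsto(y,y')=(x-\tau,-x-\tau)$ is a bijection from $(0,\pi)\times\mathbb T$ onto $\mathbb T^2$ minus the diagonal, with Jacobian $2$. By the gauge invariance of $g$, each of the two terms of $\mathcal Jh$ then contributes $\frac12\langle\mathcal G(a),h\rangle$. This proves (24). The same computation applies to the derivative of (24) with respect to $a$.

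Let $\varepsilon$ be the Fourier multiplier $\varepsilon_k$, and put
$$\Psi(a)=(-i\partial_y+\chi)^2a+\omega a+\varepsilon\Pi a-J^*G(Ja+\zeta,\omega).$$
A zero of $\Psi$ satisfies $a=\Pi a$ and solves the $P_0$ equation. Regard $\Psi-\Psi_\infty$ as a map from bounded sets of $H^1$ to $H^{-1}$. By Lemma 3, (21), (22) and (24), this map and its derivatives in $a$ and $\omega$ are $o(1)$. Its derivative in $\zeta\in X^1$ is bounded.

Lemma 1 and the implicit function theorem give a zero $a=a_\omega+o(1)$, with $\partial_\omega a=\partial_\omega a_\omega+o(1)$ and $\|\partial_\zeta a\|\le C$. This proves the second inequality in (23).

Let $U=z+W$. The equation $\Psi(a)=0$, together with (16), Lemma 3 and (21), gives
$$\|a\|_{H^{s+2}}\le C\|g(U)\|_{Y^s}\le C(\|a\|_{H^s}+1).$$
Since $a$ is a trigonometric polynomial bounded in $H^1$, interpolation yields $\|a\|_{H^s}\le C$.

Now (18) gives $\|W\|_{X^1}\le C/v$, so $U=\mathcal Ja+O(1/v)$ uniformly. Also $\|(1-\Pi)\mathcal G(a)\|_{L^2}\le CM^{-6}=C/v$. By (22) and (24), $\Psi_\infty(a)=O(1/v)$ in $H^{-1}$. The invertibility in (12) then gives $\|b\|_{H^1}\le C/v$. ∎

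### 5.5 The high blocks

From here on $z=Ja(\zeta,\omega)+\zeta$. This function is bounded in $X^s$, and it remains so if its blocks are multiplied by any numbers in $[0,1]$. For $n\ge1$, put $z^{(n)}=z-z_n$. The $P_n$ equation is exactly
$$H_nz_n=r_n,\tag{25}$$
where
$$r_n=P_nG(z^{(n)},\omega),\qquad H_n=DP_n-\int_0^1P_nG'(z^{(n)}+\xi z_n,\omega)P_n\,d\xi .$$
Here $H_n$ is a real symmetric matrix. It may have very small eigenvalues, but $r_n$ decays faster than is required of $z_n$.

**Lemma 5.** *For $\zeta\in\mathcal Z$, $\ \|r_n\|\le CK_n^{-s-1-\nu}$.*

*Proof.* Let $z^\flat$ be the sum of $z_0$ and the blocks $z_j$ with $K_j\le\sqrt{K_n}$. It contains only modes with $|k|\le4\sqrt{K_n}$, so $\|z^\flat\|_{X^{3s}}\le CK_n^s$. By (16) and Lemma 3,
$$\|P_nG(z^\flat,\omega)\|\le CK_n^{-3s}K_n^s=CK_n^{-2s}.$$
The difference $r_n-P_nG(z^\flat,\omega)$ is the integral of $P_nG'\,(z^{(n)}-z^\flat)$ along the segment from $z^\flat$ to $z^{(n)}$. It is estimated by (19).

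The blocks $j\ne n$ with $K_j\ge K_n/8$ contribute at most $CK_n^{-\nu}K_n^{-s-1}$. Those with $\sqrt{K_n}<K_j<K_n/8$ are at distance at least $K_n/2$ from $B_n$, and contribute at most $CK_n^{-(s-2)}K_n^{-(s+1)/2}$. All three contributions satisfy the stated bound. ∎

Define a truncated reciprocal and a map $\mathcal T$ by
$$\psi_n(\lambda)=\frac{\lambda}{\max(\lambda^2,K_n^{-2\sigma})},\qquad \mathcal T(\zeta,\omega)_n=\psi_n(H_n)\,r_n .$$

**Lemma 6.** *For each $\omega\in I$, the map $\mathcal T(\cdot,\omega)$ has a unique fixed point $\zeta(\omega)\in\mathcal Z$. It satisfies $\|\zeta(\omega)-\zeta(\tilde\omega)\|_*\le o(1)|\omega-\tilde\omega|$.*

*Proof.* Since $|\psi_n|\le K_n^\sigma$ and $\nu\ge\sigma+3$, Lemma 5 shows that $\mathcal T$ maps $\mathcal Z$ into itself.

Let $\delta=\|\zeta-\tilde\zeta\|_*+|\omega-\tilde\omega|$. Lemmas 3 and 4 give
$$\|r_n-\tilde r_n\|\le CK_n^{-\nu}\delta,\qquad\|H_n-\tilde H_n\|\le C\delta .$$
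The function $\psi_n$ has Lipschitz constant $K_n^{2\sigma}$. It has the same constant on symmetric matrices in the Hilbert–Schmidt norm, as is seen by taking matrix elements between the two eigenbases. Since $B_n$ has at most $CK_n$ elements,
$$\|\mathcal T_n-\tilde{\mathcal T}_n\|\le C\big(K_n^{\sigma-\nu}+K_n^{2\sigma+1/2-s-1-\nu}\big)\delta\le CK_n^{-3}\delta .$$
Therefore $\|\mathcal T-\tilde{\mathcal T}\|_*\le C\delta/K_1$, and the contraction principle applies. ∎

### 5.6 Selection of the frequencies

Let $H_n(\omega)$ denote $H_n$ evaluated at the fixed point. It remains to show that its eigenvalues are seldom small. The reason is that the modes in $B_n$ do not travel with the soliton, so they see only its spatial mean.

**Lemma 7.** *If $\omega>\tilde\omega$, then $H_n(\omega)-H_n(\tilde\omega)\ge\frac12(\omega-\tilde\omega)$ for all $n\ge1$.*

*Proof.* Let $\rho=\sum\rho_je^{ijy}$ be a real even function in a bounded set of $H^1(\mathbb T)$. It will first be shown that, uniformly in $n\ge1$ and $\rho$,
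$$\big\|P_n\big[\rho(x-\tau)+\rho(-x-\tau)\big]P_n-2\rho_0P_n\big\|=o(1).\tag{26}$$
The multiplier equals $2\sum_j\rho_je^{-ij\tau}\cos jx$, and $\sum_{|j|>j_0}|\rho_j|\le Cj_0^{-1/2}$. It is thus enough to treat $e^{-ij\tau}\cos jx$ for a fixed $j\ne0$.

This operator connects $(k,m)$ with $(k+j,m')$ through the entry $\int_0^\pi\varphi_\kappa\varphi_{\kappa'}\cos jx\,dx$, where $\kappa=N+m$ and $\kappa'=N+m'$. If both modes are resonant, then
$$\kappa'^2-\kappa^2=vj+O(M).\tag{27}$$
Multiplication by $\cos jx$ preserves the domain of $A$, and $\|(A-\lambda_\kappa)(\varphi_\kappa\cos jx)\|_{L^2}\le C_j\langle\kappa\rangle$. By (27) and symmetry, the entry is at most $C_j\langle\min(\kappa,\kappa')\rangle/v$. This is $O(v^{-1/2})$ if $\min(\kappa,\kappa')\le\sqrt v$.

If both wave numbers exceed $\sqrt v$, then (5) shows that the entry is $O(v^{-1/2})$ unless $\kappa'=\kappa\pm j$. In that case (27) forces $\kappa+\kappa'=v+O(M)$, so $m=O(M)$. This contradicts $|m|\ge\sqrt v/2$.

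Thus all entries are $O(v^{-1/2})$. Each row and each column has at most $C\sqrt M$ nonzero entries, so Schur's test proves (26).

Now let $U_\xi(\omega)$ be the sum of $z^{(n)}+\xi z_n$ and the corresponding $W$. By Lemmas 3, 4 and 6 and by (22), $U_\xi(\omega)=\mathcal Ja_\omega+o(1)$ and
$$U_\xi(\omega)-U_\xi(\tilde\omega)=(\omega-\tilde\omega)\,\big(\mathcal Jc+o(1)\big)$$
in $L^\infty$, uniformly in $n$ and $\xi$, with $c$ as in (13). Hence, pointwise,
$$\|g'(U_\xi(\omega))-g'(U_\xi(\tilde\omega))\|\le(\omega-\tilde\omega)\big[C_g|c(x-\tau)|+C_g|c(-x-\tau)|+o(1)\big].$$
Apply (26) with $\rho=C_g|c|$, whose mean is at most $1/8$. The term $P_nVP_n$ then changes in norm by at most $(\frac14+o(1))(\omega-\tilde\omega)$. The term $\mathcal R$ changes by $O(1/M)(\omega-\tilde\omega)$, while $D$ increases by exactly $\omega-\tilde\omega$. ∎

## 6. Presentation of Results

The original units are used again in this section.

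**Theorem 1.** *Assume (H). There is $\ell_0=\ell_0(f,I)$ with the following property. Let $\ell\ge\ell_0$ and $q\ge1$, and impose any of the boundary conditions of Section 3. Then there are $v_0$ and $C$ such that, for every $v\ge v_0$, there is a closed set $\Omega_v\subset I$ with*
$$|I\setminus\Omega_v|\le Cv^{-q}.$$
*For each $\omega\in\Omega_v$, the boundary value problem for (1) has a classical solution, defined for all $t\in\mathbb R$, of the form*
$$u(x,t)=e^{i\mu t}U(x,vt),\qquad U(x,\tau+2\ell)=U(x,\tau)=\overline{U(x,-\tau)} .\tag{28}$$
*The derivatives $\partial_\tau^jU$, $j\le3$, are bounded by $C$. The difference $w=U-\mathcal Ja_\omega$ satisfies, for all $x$ and $\tau$,*
$$|w|+v^{-1}|w_x|+v^{-2}|w_{xx}|\le C/v .\tag{29}$$
*Here $\mu$ and $\mathcal J$ are given by (6) and (7), and $\|a_\omega-Q_\omega\|_{H^1(-\ell,\ell)}\le C_0(f,I)/\ell$.*

*Proof.* Let $\Omega_v$ be the set of $\omega$ such that, for every $n\ge1$, all eigenvalues of $H_n(\omega)$ have modulus at least $K_n^{-\sigma}$. This set is closed.

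By Lemma 7 and the min–max principle, each ordered eigenvalue increases at a rate of at least $1/2$. It therefore lies in $(-K_n^{-\sigma},K_n^{-\sigma})$ on a set of measure at most $4K_n^{-\sigma}$. Hence
$$|I\setminus\Omega_v|\le C\sum_{n\ge1}K_n^{1-\sigma}\le Cv^{-q}.$$

For $\omega\in\Omega_v$, $\psi_n(H_n)=H_n^{-1}$, so the fixed point solves (25) for all $n$. By Lemmas 3 and 4, $U=z+W$ solves (14) and is bounded in $X^s$. Since $AU\in Y^{s-1}$, the function $U$ is of class $H^{s-1}$ in $\tau$ with values in the domain of $A$. It therefore satisfies the boundary conditions, and the equation shows that it is $C^3$ in $x$.

The bound $|w|\le C/v$ follows from (18), (21), (22) and (23). A direct calculation gives
$$(-\partial_x^2+\mu-iv\partial_\tau)\mathcal Ja_\omega=\mathcal J\big(\mathcal G(a_\omega)-\beta a_\omega\big)=O(1).$$
Hence $w_{xx}=\mu w-ivw_\tau+O(1)=O(v)$. Interpolation between $w$ and $w_{xx}$ gives $w_x=O(1)$. ∎

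The theorem may also be read with the frequency, and hence the amplitude, held fixed.

**Corollary 1.** *For almost every $\omega\in I$, a solution as in Theorem 1 exists for all speeds $v>0$ outside a set of finite Lebesgue measure.*

*Proof.* Take $q=2$ and fix the constant $C$. Consider the set of pairs $(v,\omega)$, $v\ge v_0$, that admit a solution with the stated bounds. By (14) and the Arzelà–Ascoli theorem, it is relatively closed over each interval of speeds on which $N$ is constant. It is therefore measurable. Its complement has area at most $C\int_{v_0}^\infty v^{-2}dv$, and Tonelli's theorem applies. ∎

The recovery observed in [1] is exact for these solutions.

**Corollary 2.** *Let $t_n=n\ell/v$, $n\in\mathbb Z$, be the collision times. For every $t$, the energy and force densities at time $t_n+t$ equal those at time $t_n-t$, and the momentum densities are opposite. All these densities have period $2\ell/v$.*

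*Proof.* By (28), $u(x,t_n+t)=e^{2i\mu t_n}\,\overline{u(x,t_n-t)}$. The claims follow from (3). ∎

The course of each rebound can be calculated. Put $R=|a_\omega|$, which is even, $2\ell$-periodic and within $O(1/\ell)$ of $Q_\omega$ on $[-\ell,\ell]$.

**Corollary 3.** *Uniformly in $t$, with $\tau=vt$, the momentum and the wall forces satisfy*
$$\int_0^\ell p\,dx=\frac v2\int_0^\ell\big(R(x-\tau)^2-R(x+\tau)^2\big)dx+O(1),$$
$$\Phi(0,t)=v^2R(\tau)^2+O(v),\qquad\Phi(\ell,t)=v^2R(\ell-\tau)^2+O(v).$$
*For every smooth function $\Theta$,*
$$\int_0^\ell\Theta(|u|^2)\,dx=\frac1{2\pi}\int_0^\ell\!\!\int_0^{2\pi}\Theta\big(|R(x-\tau)+e^{i\theta}R(x+\tau)|^2\big)\,d\theta\,dx+O(1/v).\tag{30}$$
*The gradient energies at the left and right collisions differ by*
$$\int_0^\ell\big(|u_x(x,t_0)|^2-|u_x(x,t_1)|^2\big)dx=4(\alpha_1-\alpha_0)\big(R(0)^2-R(\ell)^2\big)+O(1/v).\tag{31}$$

*Proof.* Let $U_+$ and $U_-$ be the two terms of $\mathcal Ja_\omega$. By (29),
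$$U=U_++U_-+O(1/v),\qquad U_x=iN(U_+-U_-)+O(1),\qquad U_{xx}=-N^2U+O(v).$$
Substitution in (3) and (9) gives
$$p=N(|U_+|^2-|U_-|^2)+O(1),\qquad\Phi=2N^2(|U_+|^2+|U_-|^2)+O(v),$$
and the first three formulas follow. Formula (30) follows from the integration by parts used for (24).

At a Robin end, $|u(0,t)|^2=4R(\tau)^2+O(1/v)$ or $|u(\ell,t)|^2=4R(\ell-\tau)^2+O(1/v)$, respectively. The leading term of (30) is the same at $\tau=0$ and at $\tau=\ell$. Conservation of (8) then gives (31). ∎

The function $R$ is the same for two Dirichlet, two Neumann or two Robin ends. By (30) and Section 4, so are the leading variations of the kinetic and potential energies. For the cubic equation, in particular,
$$\int_0^\ell|u|^4dx=\int_{\mathbb T}R^4dy+2\int_{\mathbb T}R(y)^2R(y+2\tau)^2dy+O(1/v).$$
In the limit $v\to\infty$ followed by $\ell\to\infty$, the magnitude of the potential energy thus rises from $\frac{16}3\omega^{3/2}$ in flight to three times that value at each collision. The larger energy variation that [1] found at Neumann boundaries does not persist at leading order in this regime. The Robin asymmetry does persist: for the conditions of [1], the right side of (31) tends to $16\omega/\gamma$.

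## 7. Conclusions

The recovery of forces, energies and momentum after a rebound, previously computed for the cubic equation, has been proved to hold exactly and for infinitely many rebounds for a large family of fast solitons. The nonlinearity may be any smooth one that admits solitons, and the two boundary conditions may be chosen independently. The frequencies that are excluded have a measure smaller than any prescribed power of the inverse speed.

To leading order, the wall forces and the variations of the energies defined in [1] do not depend on the type of boundary. The Robin parameters enter through the frequency shift $\beta$ and the difference (31) between the two collisions.

The result requires the speed to be large, with a threshold that depends on the length of the interval. It therefore makes no assertion about the particular speed used in the computations of [1]. The stability of the solutions and their existence at the excluded frequencies are not addressed.
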